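\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\DeclareMathOperator{\osc}{osc}
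\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Generic growth for ideal MHD]{On generic growth of Sobolev norms for the ideal magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yudovich conjectured that ideal fluid flows typically lose smoothness as time goes on. We prove the corresponding statement for the ideal incompressible magnetohydrodynamic (MHD) equations in every dimension $d\ge 2$, with no symmetry or size assumption. For Baire generic data in $H^s(\T^d)$, $s>\frac d2+1$, either the solution blows up, or the $H^s$ norms of both the velocity and the magnetic field exceed every power $t^\sigma$, $\sigma<s$, along a sequence of times. The generic growth is exponential on $\R^d$, for mean zero data on $\T^2$, and in the presence of a guide field on $\T^3$. On $\T^2$ we also obtain unbounded growth for generic mean zero data in $C^\infty$. The main ingredients are a lower bound for the deformation of the two Els\"asser flows in terms of the initial magnetic field alone, Alfv\'en wave packets on arbitrary time-dependent backgrounds, and density results for the dynamics of magnetic field lines.
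\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system}
Let $d\ge2$, and let $M$ be $\T^d=\R^d/\Z^d$ or $\R^d$. The velocity $u$ and the magnetic field $B$ of an inviscid, perfectly conducting, incompressible fluid on $M$ obey
\begin{equation}\tag{MHD}\label{eq:mhd}
\left\{
\begin{aligned}
&\partial_t u+u\cdot\nabla u+\nabla P=B\cdot\nabla B,\\
&\partial_t B+u\cdot\nabla B=B\cdot\nabla u,\\
&\nabla\cdot u=\nabla\cdot B=0,
\end{aligned}
\right.
\end{equation}
where $P$ is the total pressure. The Cauchy problem is locally wellposed in $H^s$ for $s>\frac d2+1$, and the $L^2$ norm is conserved. It is widely expected that a typical solution sends energy to arbitrarily small scales. This expectation underlies the theory of Alfv\'enic turbulence \cite{Ir,Kr}, and simulations show current sheets that thin exponentially in time \cite{FPSM}. It is the magnetic counterpart of a conjecture of Yudovich for the Euler equations (see \cite{MSY}), which predicts unbounded growth of derivatives for a large set of flows, accumulating at every steady state.

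We confirm this expectation in the sense of Baire category. A property is called \emph{generic} if it holds outside a countable union of nowhere dense sets.

\begin{theorem}[Generic growth, simple version]\label{thm:simple}
Let $d\ge2$ and $s>\frac d2+1$.
\begin{enumerate}
\item For generic divergence-free data in $H^s(\T^d)$, either the solution to \eqref{eq:mhd} blows up in finite time, or
$\limsup_{t\to\infty}t^{-\sigma}\nrm{(u,B)(t)}_{H^s}=\infty$ for every $\sigma<s$.
\item For generic divergence-free data in $H^s(\R^d)$, either the solution blows up in finite time, or
$\limsup_{t\to\infty}t^{-1}\log\nrm{(u,B)(t)}_{H^s}>0$. The same holds among mean zero data in $H^s(\T^2)$.
\item For generic mean zero divergence-free data in $C^\infty(\T^2)$, either the solution blows up in finite time, or one of its Sobolev norms is unbounded.
\end{enumerate}
\end{theorem}

Stronger statements are given in Section~\ref{subsec:main}. Before that, we introduce the objects that appear in them (Section~\ref{subsec:flows}) and review earlier work (Section~\ref{subsec:previous}). The method is outlined in Section~\ref{subsec:ideas}.

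\subsection{Els\"asser variables, flow maps and linearization}\label{subsec:flows}
Set $z^\pm=u\pm B$, $z=(z^+,z^-)$ and $D^\pm=\partial_t+z^\pm\cdot\nabla$. Then \eqref{eq:mhd} becomes
\[
D^\mp z^\pm+\nabla P=0,\qquad \nabla\cdot z^\pm=0 .
\]
The symmetry $B\mapsto-B$ exchanges the two signs. The induction equation is equivalent to
\begin{equation}\label{eq:commute}
[D^\pm,B\cdot\nabla]=0 .
\end{equation}
Let $\PP$ be the Leray projection. The linearized operator at $z$ acts on pairs $W=(W^+,W^-)$ of divergence-free fields by
\[
(\cL W)^\pm=\PP\big(D^\mp W^\pm+W^\mp\cdot\nabla z^\pm\big).
\]

Let $X^\pm_t$ be the flow map of $z^\pm$ and let $Y^\pm_t$ be its inverse. The \emph{stretching factor} of the solution is
\[
N(t)=\max_\pm\nrm{\nabla Y_t^\pm}_{L^\infty}.
\]
We also use the flow $\Phi_\tau$ of the time-independent field $B_0=B(0)$, whose orbits are the initial magnetic field lines. Its \emph{top exponent} is
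\begin{equation}\label{eq:chi}
\chi(B_0)=\lim_{\tau\to\infty}\frac1\tau\log\nrm{\nabla\Phi_\tau}_{L^\infty}
=\inf_{\tau>0}\frac1\tau\log\nrm{\nabla\Phi_\tau}_{L^\infty}\ge0 ,
\end{equation}
where the two expressions agree by subadditivity. If $B_0$ has a hyperbolic zero or a hyperbolic closed field line, then $\chi(B_0)>0$.

\subsection{Previous results}\label{subsec:previous}

\subsubsection{The Euler equations}
Koch \cite{Ko} showed that a planar Euler flow with unbounded Lagrangian deformation is unstable in high norms. Kiselev--\v Sver\'ak \cite{KS} constructed a solution with double exponential growth in a disc. Drivas--Elgindi--Jeong \cite{DEJ} proved generic growth near stable steady states. The work closest to ours is that of Alazard--Said \cite{AS}, who proved Yudovich's conjecture in two dimensions. They show in particular that, for $r>1$ and generic mean zero vorticity in $H^r(\T^2)$, the $H^r$ norm of the vorticity is unbounded in time. Their proof combines a virial identity for the flow map with Koch's argument and Baire's theorem. The first two steps use that the vorticity is a transported scalar. For \eqref{eq:mhd} this fails even when $d=2$.

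\subsubsection{The MHD equations}
On the whole space, small and localized perturbations of a nonzero uniform field are global and remain small, because the two families of Alfv\'en waves separate \cite{BSS,CL,HXY,WZ}. This separation is not available on the torus or for fields of finite energy. Phase mixing of Alfv\'en waves in a sheared field is classical in physics \cite{HP}, and it has been analyzed rigorously for linearizations around particular steady states \cite{RZ,ZZZ}. C\'ordoba--Marliani \cite{CM} gave a conditional upper bound on the rate at which a magnetic saddle can close. Finite time blow-up in three dimensions was recently announced in \cite{Blow}. To our knowledge, growth for generic data was not known for \eqref{eq:mhd} in any dimension.

\subsection{Main results}\label{subsec:main}
Throughout, $s>\frac d2+1$ is real. Let $\cH^s(M)$ be the space of pairs $(u_0,B_0)$ of divergence-free $H^s$ fields. On the torus the means of $u$ and $B$ are conserved, and for $\bar B\in\R^d$ we set
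\[
\cH^s_{\bar B}(\T^d)=\Big\{(u_0,B_0)\in\cH^s(\T^d):\ \int u_0=0,\ \int B_0=\bar B\Big\}.
\]
A \emph{phase space} is any of $\cH^s(\R^d)$, $\cH^s(\T^d)$ and $\cH^s_{\bar B}(\T^d)$. We write $T^*$ for the lifespan of a solution, and
\[
\fm_s(t)=\min\big\{\nrm{u(t)}_{H^s},\nrm{B(t)}_{H^s}\big\}.
\]

\subsubsection{Norm inflation}
The first result converts stretching into growth of norms, near an arbitrary solution.

\begin{mainthm}[Norm inflation]\label{thm:A}
Let $(u,B)$ be the solution with data $(u_0,B_0)$ in a phase space $\cX$. Let $0<T<T^*$ and $\delta>0$. There is a sequence of $H^\infty$ data in $\cX$, each at distance less than $\delta$ from $(u_0,B_0)$, whose solutions $(u_j,B_j)$ exist on $[0,T]$, converge to $(u,B)$ in $C([0,T];H^\sigma)$ for every $\sigma<s$, and satisfy
\[
\min\big\{\nrm{u_j(T)}_{H^s},\nrm{B_j(T)}_{H^s}\big\}\ge 2^{-s-3}\,\delta\,N(T)^s .
\]
Here $N$ is the stretching factor of $(u,B)$.
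\end{mainthm}

\subsubsection{Generic growth in Sobolev spaces}

\begin{mainthm}[Polynomial growth]\label{thm:B}
Let $\cX=\cH^s(\T^d)$ with $d\ge2$, or $\cX=\cH^s_0(\T^d)$ with $d\in\{2,3\}$. Let $\eta(t)>0$ tend to $0$ as $t\to\infty$. For generic data in $\cX$, either $T^*<\infty$ or
\[
\limsup_{t\to\infty}\frac{\fm_s(t)}{\eta(t)\,t^s}=\infty .
\]
\end{mainthm}

\begin{mainthm}[Exponential growth]\label{thm:C}
For generic data in any phase space, either $T^*<\infty$ or
\[
\limsup_{t\to\infty}\frac1t\log\fm_s(t)\ge\frac{2s}{d}\,\chi(B_0).
\]
Moreover, $\chi(B_0)>0$ on an open dense subset of each of the following sets:
\begin{enumerate}
\item $\cH^s(\R^d)$, for every $d\ge2$;
\item $\cH^s_0(\T^2)$;
\item the open set of data in $\cH^s_{\beta e_3}(\T^3)$ with $B_0\cdot e_3>0$ everywhere, for every $\beta>0$.
\end{enumerate}
\end{mainthm}

The set in (3) contains a neighborhood of the uniform state $(0,\beta e_3)$, which is the usual setting for Alfv\'enic turbulence.

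\subsubsection{Generic growth for smooth data}
In Theorems~\ref{thm:B} and \ref{thm:C}, growth is measured in the norm of the phase space. The next result shows that growth does not depend on limited regularity of the data. Let $\cH_0^\infty(\T^2)=\bigcap_s\cH^s_0(\T^2)$, with the $C^\infty$ topology.

\begin{mainthm}[Smooth data]\label{thm:D}
For generic data in $\cH_0^\infty(\T^2)$, at least one of the following holds:
\begin{enumerate}
\item $\sup_{0\le t<T^*}\nrm{\nabla(u,B)(t)}_{L^\infty}=\infty$;
\item $T^*=\infty$, and $\limsup_{t\to\infty}t^{-1}\log\nrm{(u,B)(t)}_{H^k}>0$ for some $k$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{thm:simple} follows from Theorems~\ref{thm:B}--\ref{thm:D}, with $\eta(t)=1/\log(2+t)$.

\begin{remark}[Steady states]
By Theorem~\ref{thm:B}, no steady state of \eqref{eq:mhd} is Lyapunov stable in $\cH^s(\T^d)$. This includes the uniform fields, which are stable in $L^2$.
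\end{remark}

\begin{remark}[The exponent $s$]
For smooth periodic $f$ and $g$, the pair $u=f(x_1+tg(x_2))e_3$, $B=g(x_2)e_1+u$ solves \eqref{eq:mhd} on $\T^3$. Its $H^s$ norm is comparable to $t^s$ for large $t$ if $f$ and $g$ are nonconstant. Thus Theorem~\ref{thm:B} reaches the rate of phase mixing, up to a factor that decays arbitrarily slowly.
\end{remark}

\begin{remark}[Scope]
We do not decide between blow-up and infinite time growth, and the lower bounds hold along sequences of times. We do not know whether Theorem~\ref{thm:B} holds for every prescribed mean field, or whether Theorem~\ref{thm:D} holds for $d\ge3$.
\end{remark}

\subsection{Ideas of the proof}\label{subsec:ideas}

\subsubsection{Stretching is forced by the initial field}
The frozen-in law (see \cite{Ne}) implies that $Y_t^-=\Phi_{2t}\circ Y_t^+$. We know almost nothing about either Els\"asser flow for large $t$. However, the two differ by a map that is determined by $B_0$. If the initial field lines separate, then one of the two flows must stretch, whatever the solution does.

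\subsubsection{Wave packets and duality}
A high frequency perturbation of $z^+$ is carried by the flow of $z^-$. Its amplitude is conserved, while its frequency can be multiplied by $\nrm{\nabla Y^-_t}_{L^\infty}$. We compare the perturbed solution with such a packet in $L^2$ only, and obtain the $H^s$ lower bound by pairing with the packet, which has become small in $H^{-s}$. This way of testing against a degenerating wave packet is used by Jeong--Oh \cite{JO} for Hall-MHD. For short wavelength asymptotics in ideal MHD, see \cite{FV}. The passage from stretching to instability follows Koch \cite{Ko}, and the use of Baire's theorem follows \cite{Ha,DEJ,AS}.

\subsubsection{Dynamics of field lines}
Theorem~\ref{thm:B} requires a dense set of fields whose lines separate at least linearly, and we cannot appeal to a general smooth closing lemma. We argue by contradiction. If an open set of fields had no such separation, all invariant measures of each field would have the same rotation vector (or, in the mean zero case, the same action). This rigidity produces a closed field line, by Brouwer's theorem or by a theorem of Taubes. Changing the speed along that line then destroys the rigidity.

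\subsubsection{Smooth data}
A perturbation of frequency $\lambda$ that is small in $C^\infty$ has size $\lambda^{-q}$, with $q$ arbitrarily large. It must therefore be followed up to times $K\log\lambda$, with $K$ arbitrarily large, and the usual WKB expansion is not valid for so long. We use an expansion that involves only derivatives along $B$ and along the flow. By \eqref{eq:commute}, these derivatives do not feel the stretching. In two dimensions the leading term is a passive scalar, and the corrections are small in every $L^p$ with $p<\infty$. Taking $p$ large lets us detect what happens in an exponentially small disc around a magnetic saddle. As in Grenier's method \cite{Gr}, the expansion is carried far enough to absorb the exponential loss in the energy estimate.

\subsection{Notation and conventions}
We set $\nrm{f}_{H^\sigma}=\nrm{(1-\Delta)^{\sigma/2}f}_{L^2}$ and $H^\infty=\bigcap_\sigma H^\sigma$. The squared Sobolev norm of a pair is the sum of the squared norms. Matrices carry the operator norm, $(\nabla v)_{ij}=\partial_jv_i$, and $\nrm{\nabla z}_{L^\infty}=\max_\pm\nrm{\nabla z^\pm}_{L^\infty}$. We identify vector fields with one-forms, and write $\osc f=\max f-\min f$. The constants implicit in $\lesssim$ and $O(\cdot)$ never depend on the frequency $\lambda$.

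\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the local theory, the lower bounds for $N$, and the wave packets. Theorem~\ref{thm:A} is proved in Section~\ref{sec:inflation}, Theorems~\ref{thm:B} and \ref{thm:C} in Section~\ref{sec:generic}, and Theorem~\ref{thm:D} in Section~\ref{sec:smooth}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local theory and an energy estimate}
The following facts are classical; see \cite{Sc,Se,CKS}. They are proved by the energy method, as for the Euler equations.

\begin{proposition}\label{prop:lwp}
Let $s>\frac d2+1$. Each datum in $\cH^s(M)$ has a unique maximal solution in $C([0,T^*);\cH^s)$. If $T<T^*$, then all nearby data have lifespan larger than $T$, and their solutions depend continuously on the data in $C([0,T];\cH^s)$. If $T^*<\infty$, then $\int_0^{T^*}\nrm{\nabla z}_{L^\infty}\,\ud t=\infty$. In particular, the lifespan does not depend on $s$, and $H^\infty$ data have $H^\infty$ solutions.
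\end{proposition}

Since $H^s\subset C^{1,a}$ for some $a>0$, all the flows above are volume preserving $C^1$ diffeomorphisms. The quantities $N(T)$, for $T<T^*$, and $\nrm{\nabla\Phi_\tau}_{L^\infty}$ depend continuously on the data.

\begin{lemma}\label{lem:energy}
Let $a^\pm$, $Z^\pm$, $r^\pm$ be real divergence-free fields in $C([0,T];H^s)\cap C^1([0,T];L^2)$, and let
\[
\mathcal R^\pm=\PP\big(\partial_tr^\pm+a^\mp\cdot\nabla r^\pm+r^\mp\cdot\nabla Z^\pm\big).
\]
Then $\frac{\ud}{\ud t}\nrm{r}_{L^2}\le\nrm{\nabla Z}_{L^\infty}\nrm{r}_{L^2}+\nrm{\mathcal R}_{L^2}$ for almost every $t$.
\end{lemma}

\begin{proof}
Pair with $r^\pm$ and add. The transport terms vanish, and $2\nrm{r^+}_{L^2}\nrm{r^-}_{L^2}\le\nrm{r}_{L^2}^2$.
\end{proof}

\subsection{Lower bounds for the stretching factor}
Let $M=\T^d$, and let $\theta$ be a $C^1$ one-form with $\iota_{B_0}\ud\theta=0$. We will use the constant forms $\theta=e_j$ and, when $d=3$ and $B_0$ has mean zero, the vector potential $\theta=\curl^{-1}B_0:=\curl(-\Delta)^{-1}B_0$. Define
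\begin{equation}\label{eq:S}
S_\tau[B_0,\theta]=\int_0^\tau(\theta\cdot B_0)\circ\Phi_\sigma\,\ud\sigma .
\end{equation}
In the first case this is a component of the displacement along a field line. In the second it is the action. Part (3) below is a variant of the known principle that differences of rotation vectors or actions force growth of derivatives; see \cite{Po}.

\begin{proposition}\label{prop:stretch}
For every $H^s$ solution and every $0\le t<T^*$, the following hold.
\begin{enumerate}
\item If $X_t$ is the flow of $u$, then $X^\pm_t=X_t\circ\Phi_{\pm t}$. Hence $Y^-_t=\Phi_{2t}\circ Y_t^+$.
\item $N(t)\ge e^{2\chi(B_0)t/d}$.
\item If $M=\T^d$ and $\theta$ is as above, then $\osc S_{2t}[B_0,\theta]\le\sqrt d\,\nrm{\theta}_{L^\infty}N(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vectors $B(t,X_t(\alpha))$ and $\nabla X_t(\alpha)B_0(\alpha)$ both solve $\dot v=\nabla u(t,X_t(\alpha))v$ with the same initial value, so they are equal. Therefore
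\[
\frac{\ud}{\ud t}\big(X_t\circ\Phi_{\pm t}\big)=\big(u(t)\circ X_t\pm\nabla X_t\,B_0\big)\circ\Phi_{\pm t}=z^\pm(t)\circ X_t\circ\Phi_{\pm t},
\]
which gives (1).

A matrix $A$ of determinant one satisfies $|A^{-1}|\le|A|^{d-1}$. Since $\Phi_{2t}=Y_t^-\circ X_t^+$, we get $\nrm{\nabla\Phi_{2t}}_{L^\infty}\le N(t)^d$. Now (2) follows from \eqref{eq:chi}.

Cartan's formula gives $\Phi_\tau^*\theta-\theta=\ud S_\tau$. Take $\tau=2t$ and pull back by $Y_t^+$ to obtain
\[
(Y_t^-)^*\theta-(Y_t^+)^*\theta=\ud(S_{2t}\circ Y_t^+).
\]
The left side is bounded by $2\nrm{\theta}_{L^\infty}N(t)$, and $\T^d$ has diameter $\sqrt d/2$. This proves (3).
\end{proof}

\subsection{Alfv\'en wave packets}

\begin{lemma}\label{lem:osc}
Let $a\in C_c^\infty(M)$. Let $\phi$ be real and smooth near $\supp a$, with $0<c_1\le|\nabla\phi|\le c_2$ on $\supp a$. For every $\sigma\ge0$,
\[
\limsup_{\lambda\to\infty}\lambda^{-\sigma}\nrm{ae^{i\lambda\phi}}_{H^\sigma}\le c_2^\sigma\nrm{a}_{L^2},\qquad
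\limsup_{\lambda\to\infty}\lambda^{\sigma}\nrm{ae^{i\lambda\phi}}_{H^{-\sigma}}\le c_1^{-\sigma}\nrm{a}_{L^2}.
\]
\end{lemma}

\begin{proof}
By interpolation with $L^2$, we may assume that $\sigma=2k$ is an even integer. We have
\[
(1-\Delta)^k(ae^{i\lambda\phi})=\lambda^{2k}\big(|\nabla\phi|^{2k}a+\lambda^{-1}P_\lambda a\big)e^{i\lambda\phi},
\]
where $P_\lambda$ is a differential operator whose coefficients are polynomials in $\lambda^{-1}$. This gives the first bound. Using the same formula recursively, we find $a_\lambda=\sum_{j=0}^{2k}\lambda^{-j}a_j$, with $a_0=|\nabla\phi|^{-2k}a$, such that
\[
ae^{i\lambda\phi}=\lambda^{-2k}(1-\Delta)^k(a_\lambda e^{i\lambda\phi})+O_{L^2}(\lambda^{-2k-1}).
\]
This gives the second bound.
\end{proof}

\begin{proposition}[Wave packets]\label{prop:packet}
Let $z$ be an $H^\infty$ solution on $[0,T]$. Let $\xi_0$ be a unit vector, and let $U$ be a small ball on which $B_0\cdot\xi_0\ne0$. On $U_T=\{(t,x):0\le t\le T,\ x\in X_t^-(U)\}$, set $\phi(t,x)=\xi_0\cdot Y_t^-(x)$. For $\lambda\ge1$ there are divergence-free, mean zero fields
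\[
W^+=(b+\lambda^{-1}b_1)e^{i\lambda\phi},\qquad W^-=(\lambda^{-1}b_2+\lambda^{-2}b_3)e^{i\lambda\phi}
\]
such that $\sup_{[0,T]}\nrm{\cL W}_{L^2}\lesssim\lambda^{-1}$. The amplitudes are smooth, independent of $\lambda$, and compactly supported in $U_T$. The amplitude $b$ is real, and $\nrm{b(t)}_{L^2}=1$ for all $t$.
\end{proposition}

\begin{proof}
Put $\xi=\nabla\phi$ and $\kappa=B\cdot\xi$. Since $D^-\phi=0$, we have $D^-\xi=-(\nabla z^-)^{\top}\xi$ and $D^+\phi=2\kappa$. By \eqref{eq:commute}, $D^-\kappa=0$, so $\kappa$ does not vanish on $U_T$.

Choose a real $b(0)\in C_c^\infty(U)$ orthogonal to $\xi_0$ with $\nrm{b(0)}_{L^2}=1$. Solve the linear transport equation
\[
D^-b=a\,\xi,\qquad a:=|\xi|^{-2}\,\xi\cdot(b\cdot\nabla z^-).
\]
Then $D^-(\xi\cdot b)=0$, so $\xi\cdot b=0$. It follows that $D^-|b|^2=0$, and hence $\nrm{b(t)}_{L^2}=1$. The field
\[
c=\frac{i}{2\kappa}\big(b\cdot\nabla z^--a\,\xi\big)
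\]
is also orthogonal to $\xi$. For any amplitude $v$ orthogonal to $\xi$, set $F_{jk}=|\xi|^{-2}(v_j\xi_k-\xi_jv_k)$ and
\[
\mathcal W[v]_j=\frac1{i\lambda}\sum_k\partial_k\big(F_{jk}e^{i\lambda\phi}\big)=\Big(v_j+\frac1{i\lambda}\sum_k\partial_kF_{jk}\Big)e^{i\lambda\phi}.
\]
This field has mean zero, and it is divergence-free because $F$ is antisymmetric. Take $W^+=\mathcal W[b]$ and $W^-=\lambda^{-1}\mathcal W[c]$. Up to errors $O(\lambda^{-1})$ in $L^2$,
\begin{align*}
D^-W^++W^-\cdot\nabla z^+&=(D^-b)e^{i\lambda\phi}=a\,\xi e^{i\lambda\phi},\\
D^+W^-+W^+\cdot\nabla z^-&=(2i\kappa c+b\cdot\nabla z^-)e^{i\lambda\phi}=a\,\xi e^{i\lambda\phi}.
\end{align*}
Finally, $a\,\xi e^{i\lambda\phi}$ differs from the gradient $\nabla((i\lambda)^{-1}ae^{i\lambda\phi})$ by $O(\lambda^{-1})$ in $L^2$.
\end{proof}

\section{Norm inflation}\label{sec:inflation}

This section contains the proof of Theorem~\ref{thm:A}.

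\subsection{Case of a smooth background}
Assume first that the data are in $H^\infty$ and that the zero set of $B_0$ is nowhere dense.

\subsubsection{Choice of initial data}
Replacing $B$ by $-B$ if necessary, we may assume that $N(T)=\nrm{\nabla Y_T^-}_{L^\infty}$. The pairs $(\alpha,\xi_0)\in M\times S^{d-1}$ such that
\[
\big|\nabla Y^-_T(X^-_T(\alpha))^\top\xi_0\big|>\tfrac12N(T)
\]
form a nonempty open set. One of them therefore satisfies $B_0(\alpha)\cdot\xi_0\neq0$. Fix this $\xi_0$, and a ball $U$ around $\alpha$ on which both conditions persist. Let $W$ be given by Proposition~\ref{prop:packet}. On the supports of the amplitudes we have
\begin{equation}\label{eq:freq}
|\nabla\phi(0)|=1,\qquad|\nabla\phi(T)|\ge\tfrac12N(T).
\end{equation}

Let $\eps=\delta\lambda^{-s}$ and $Z=z+\eps\Re W$. Let $\tilde z$ be the solution with data $Z(0)$, and write $\tilde z^\pm=\tilde u\pm\tilde B$. By Lemma~\ref{lem:osc}, for large $\lambda$,
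\begin{equation}\label{eq:dist}
\nrm{(\tilde u,\tilde B)(0)-(u_0,B_0)}_{H^s}=\frac{\eps}{\sqrt2}\nrm{\Re W(0)}_{H^s}\le\frac\delta{\sqrt2}+o(1)<\frac{3\delta}4 .
\end{equation}
The same difference tends to $0$ in $H^\sigma$ for each $\sigma<s$. We apply Proposition~\ref{prop:lwp} with $\frac d2+1<\sigma<s$. It shows that $\tilde z$ exists on $[0,T]$ for large $\lambda$, and that $\tilde z\to z$ in $C([0,T];H^\sigma)$.

\subsubsection{Comparison in $L^2$}
Both products $\Re W^\mp\cdot\nabla\Re W^\pm$ are $O(1)$ in $L^2$, because $W^-$ carries a factor $\lambda^{-1}$. Since $\eps\le\delta\lambda^{-1}$, we have on $[0,T]$
\[
\nrm{\PP(\partial_tZ^\pm+Z^\mp\cdot\nabla Z^\pm)}_{L^2}\lesssim\eps\lambda^{-1}+\eps^2\lesssim\eps\lambda^{-1},\qquad\nrm{\nabla Z}_{L^\infty}\lesssim1 .
\]
Apply Lemma~\ref{lem:energy} with $r=\tilde z-Z$ and $a=\tilde z$. As $r(0)=0$, we obtain $\nrm{r(T)}_{L^2}\lesssim\eps\lambda^{-1}$. Thus, with $f_\lambda=b(T)\cos(\lambda\phi(T))$,
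\[
\tilde u(T)=u(T)+\tfrac\eps2f_\lambda+O_{L^2}(\eps\lambda^{-1}),\qquad
\tilde B(T)=B(T)+\tfrac\eps2f_\lambda+O_{L^2}(\eps\lambda^{-1}).
\]

\subsubsection{Growth of the $H^s$ norm}
By nonstationary phase, $\nrm{f_\lambda}_{L^2}^2\to\frac12$. Lemma~\ref{lem:osc} gives $\langle u(T),f_\lambda\rangle=O(\lambda^{-s-1})$. Hence $\langle\tilde u(T),f_\lambda\rangle=(\frac14+o(1))\eps$. On the other hand, Lemma~\ref{lem:osc} and \eqref{eq:freq} give
\[
\nrm{f_\lambda}_{H^{-s}}\le(1+o(1))\big(\tfrac12\lambda N(T)\big)^{-s}.
\]
By duality,
\begin{equation}\label{eq:lower}
\liminf_{\lambda\to\infty}\nrm{\tilde u(T)}_{H^s}\ge2^{-s-2}\delta N(T)^s .
\end{equation}
The same argument applies to $\tilde B(T)$.

\subsection{The general case}
Approximate $(u_0,B_0)$ in $\cX$ by data with compact Fourier support and with magnetic field not identically zero. Such data are in $H^\infty$ and are real analytic, so the zero set of the magnetic field is nowhere dense. Their solutions converge to $(u,B)$ in $C([0,T];H^s)$, and their stretching factors at time $T$ converge to $N(T)$. Apply the previous case to each approximation, with $\lambda$ sufficiently large. The theorem follows from \eqref{eq:dist} and \eqref{eq:lower} by a diagonal argument. \qed

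\section{Generic growth in Sobolev spaces}\label{sec:generic}

\subsection{The category argument}

\begin{proposition}\label{prop:baire}
Let $\cO$ be an open subset of a phase space, and let $w:[1,\infty)\to(0,\infty)$. For $t\ge1$, let $\Gamma_t:\cO\to[0,\infty)$ be continuous. Assume that:
\begin{enumerate}
\item $N(t)\ge\Gamma_t$ for all data in $\cO$ and all $1\le t<T^*$;
\item $\limsup_{t\to\infty}\Gamma_t/w(t)=\infty$ on a dense subset of $\cO$.
\end{enumerate}
Then, for generic data in $\cO$, either $T^*<\infty$ or $\limsup_{t\to\infty}\fm_s(t)/w(t)^s=\infty$.
\end{proposition}

\begin{proof}
Let $\cF_n$ be the set of data in $\cO$ with $T^*=\infty$ and $\fm_s(t)\le nw(t)^s$ for all $t\ge n$. It suffices to show that each $\cF_n$ is nowhere dense.

Suppose that $\cF_n$ is dense in an open ball of radius $2\delta$ in $\cO$. After shrinking the ball, we may assume that its center $U_*$ belongs to the dense set in (2). Choose $T\ge n$ such that $2^{-s-3}\delta\,\Gamma_T^s>nw(T)^s$ at $U_*$. By continuity, this inequality also holds at some $U_0\in\cF_n$ within distance $\delta$ of $U_*$. The solution with data $U_0$ is global. By (1) and Theorem~\ref{thm:A}, the ball contains a datum with
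\[
T^*>T\quad\text{and}\quad\fm_s(T)>nw(T)^s .
\]
These conditions are open by Proposition~\ref{prop:lwp}, and no element of $\cF_n$ satisfies them. This is a contradiction.
\end{proof}

\subsection{Modifying a field near a closed line}\label{subsec:box}
Let $V$ be a smooth divergence-free field on $\T^d$ with a closed field line $\cC$, that is, a nonconstant periodic orbit. In a small box around a point of $\cC$ there are coordinates $(y,\tau)\in\R^{d-1}\times\R$ in which
\[
V=\partial_\tau,\qquad\cC=\{y=0\},\qquad\ud x=\ud y\,\ud\tau .
\]
Indeed, once $V$ is rectified, the density of $\ud x$ is independent of $\tau$, and we replace $y_1$ by a primitive of this density. A divergence-free field supported in the box has mean zero.

Fix a cutoff $\zeta(y)$ equal to $1$ near $0$, and a bump function $g(\tau)\ge0$ with $\int g=1$, both of small support. For $0<\rho\le1$ set
\[
V_\rho=(\partial_{y_1}\psi)\,\partial_\tau-(\partial_\tau\psi)\,\partial_{y_1},\qquad\psi=y_1\zeta(y/\rho)g(\tau).
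\]
These fields are divergence-free and uniformly bounded, and they equal $g\,\partial_\tau$ on $\cC$. Thus, for small $|\delta|$, the curve $\cC$ is a closed line of $V+\delta V_\rho$. Its period $p(\delta)$ satisfies $p(\delta)-p(0)=\int((1+\delta g)^{-1}-1)\,\ud\tau$. We record that
\begin{equation}\label{eq:speed}
p'(0)=-1,\qquad\int V_\rho\,\ud x=0,\qquad\lim_{\rho\to0}\nrm{V_\rho}_{L^4}=0 .
\end{equation}

\subsection{Polynomial growth}
Let $\theta$ be as in \eqref{eq:S}. We say that $B_0$ \emph{twists with respect to $\theta$} if its flow has two invariant probability measures that give different averages to $\theta\cdot B_0$. Integrating \eqref{eq:S} against the two measures, we then find $c>0$ such that
\begin{equation}\label{eq:twist}
\osc S_\tau[B_0,\theta]\ge c\,\tau\qquad\text{for all }\tau\ge0 .
\end{equation}
Note that Lebesgue measure is always invariant.

\begin{lemma}\label{lem:rotation}
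Let $d\ge2$. The fields that twist with respect to some $e_j$ are $C^\infty$-dense among smooth divergence-free fields on $\T^d$.
\end{lemma}

\begin{proof}
Suppose that a nonempty open set $\cU$ contains no such field. Then
\begin{equation}\label{eq:rigid}
\int V\,\ud\mu=\int V\,\ud x
\end{equation}
for all $V\in\cU$ and all $V$-invariant probability measures $\mu$. Fix $B_0\in\cU$, with mean $\bar B$, and $r>0$ such that $B_0+v\in\cU$ for all constant vectors $v$ with $|v|\le r$. Let $x_v(\tau)\in\R^d$ be the lifted orbit of $B_0+v$ starting at $0$.

We claim that $x_v(\tau)/\tau\to\bar B+v$ as $\tau\to\infty$, uniformly in $|v|\le r$. Indeed, let $v_n\to v$ and $\tau_n\to\infty$. The vector $x_{v_n}(\tau_n)/\tau_n$ is the integral of $B_0+v_n$ against the normalized time measure on the orbit segment. Every weak limit of these measures is invariant for $B_0+v$. The claim now follows from \eqref{eq:rigid}.

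Choose $\tau$ so large that $|x_v(\tau)/\tau-\bar B-v|\le r/2$ for all $|v|\le r$, and that $|k/\tau-\bar B|\le r/2$ for some $k\in\Z^d\setminus\{0\}$. The continuous map $v\mapsto v+(k-x_v(\tau))/\tau$ sends the ball $\{|v|\le r\}$ into itself. By Brouwer's theorem, $x_v(\tau)=k$ for some $v$ in this ball. Thus $V=B_0+v\in\cU$ has a closed line $\cC$ whose homology class $k'\in\Z^d$ is nonzero.

For small $|\delta|$, apply \eqref{eq:rigid} to $V+\delta V_1$ and the invariant probability measure on $\cC$. It gives $k'/p(\delta)=\int V\,\ud x$. Hence $p$ is constant, contrary to \eqref{eq:speed}.
\end{proof}

This proof changes the mean of the field. For mean zero fields we use instead the theorem of Taubes \cite{Ta}: \emph{the Reeb field of any smooth contact form on a closed three-manifold has a closed orbit.} The first part of the next proof is an instance of the criterion for contact type in terms of invariant measures \cite{Mc}.

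\begin{lemma}\label{lem:action}
The fields $V$ that twist with respect to $\curl^{-1}V$ are $C^\infty$-dense among smooth, mean zero, divergence-free fields on $\T^3$.
\end{lemma}

\begin{proof}
Let $\fh(V)=\int V\cdot\curl^{-1}V\,\ud x$ be the helicity. Suppose that a nonempty open set $\cU$ contains no such field. Then
\begin{equation}\label{eq:rigid2}
\int V\cdot\curl^{-1}V\,\ud\mu=\fh(V)
\end{equation}
for all $V\in\cU$ and all $V$-invariant probability measures $\mu$. Since $\fh$ is a nonzero quadratic form, we can fix $V\in\cU$ with $\fh(V)\ne0$. Let $\theta=\curl^{-1}V$, let $\Phi_\tau$ be the flow of $V$, and let $S_\tau=S_\tau[V,\theta]$.

As in the previous proof, \eqref{eq:rigid2} implies that $S_\tau/\tau\to\fh(V)$ uniformly on $\T^3$. Fix $\tau$ such that $S_\tau$ vanishes nowhere, and put $\Theta=\int_0^\tau\Phi_\sigma^*\theta\,\ud\sigma$. The form $\ud\theta=\iota_V\ud x$ is invariant under the flow, so
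\[
\ud\Theta=\tau\,\iota_V\ud x,\qquad\Theta(V)=S_\tau,\qquad\Theta\wedge\ud\Theta=\tau S_\tau\,\ud x .
\]
Thus $\Theta$ is a contact form with Reeb field $V/S_\tau$. By Taubes' theorem, $V$ has a closed line $\cC$.

For fixed $\rho$ and small $|\delta|$, apply \eqref{eq:rigid2} to $V+\delta V_\rho$ and the invariant probability measure on $\cC$. It gives
\[
\oint_{\cC}\curl^{-1}(V+\delta V_\rho)=p(\delta)\,\fh(V+\delta V_\rho).
\]
Differentiating at $\delta=0$, we obtain
\[
\oint_{\cC}\curl^{-1}V_\rho=-\fh(V)+2p(0)\int\theta\cdot V_\rho\,\ud x .
\]
The operator $\curl^{-1}$ is bounded from $L^4$ to $W^{1,4}\subset L^\infty$. Letting $\rho\to0$ and using \eqref{eq:speed}, we get $\fh(V)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Define
\[
\Gamma_t=\max_\theta\frac{\osc S_{2t}[B_0,\theta]}{\sqrt d\,(1+\nrm{\theta}_{L^\infty})},
\]
where $\theta\in\{e_1,\dots,e_d\}$ if $\cX=\cH^s(\T^d)$, and $\theta=\curl^{-1}B_0$ if $\cX=\cH^s_0(\T^3)$. This function is continuous on $\cX$, and $N(t)\ge\Gamma_t$ by Proposition~\ref{prop:stretch}(3). By \eqref{eq:twist} and Lemmas~\ref{lem:rotation} and \ref{lem:action}, $\liminf_{t\to\infty}\Gamma_t/t>0$ on a dense subset of $\cX$. Proposition~\ref{prop:baire} with $w(t)=t\,\eta(t)^{1/s}$ gives the result. The remaining case $\cX=\cH^s_0(\T^2)$ follows from Theorem~\ref{thm:C}, which is proved next.
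\end{proof}

\subsection{Exponential growth}
We now prove Theorem~\ref{thm:C}.

\subsubsection{The growth rate}
For rational $\gamma\ge0$, let $\cO_\gamma$ be the interior of $\{\chi(B_0)\ge\gamma\}$ in the phase space. By Proposition~\ref{prop:stretch}(2), we may apply Proposition~\ref{prop:baire} on $\cO_\gamma$ with $\Gamma_t=e^{2\gamma t/d}$ and $w(t)=\Gamma_t/t$. Hence, for generic data in $\cO_\gamma$, either $T^*<\infty$ or $\limsup_{t\to\infty}t^{-1}\log\fm_s(t)\ge2s\gamma/d$.

By \eqref{eq:chi}, $\chi$ is an infimum of continuous functions. It is therefore upper semicontinuous, and so it is continuous at generic points. A point of continuity belongs to $\cO_0$, and to $\cO_\gamma$ for every rational $0<\gamma<\chi(B_0)$. This proves the first assertion.

Hyperbolic zeros and hyperbolic closed lines persist under $C^1$-small perturbations. For the second assertion, it is therefore enough to show that fields having one of them are dense.

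\subsubsection{Case of $\R^d$}
Smooth compactly supported divergence-free fields are dense in the divergence-free subspace of $H^s$. Take such a field, and a point $x_0$ outside its support. Near $x_0$, add a small multiple of a compactly supported divergence-free field that equals $\operatorname{diag}(d-1,-1,\dots,-1)(x-x_0)$ in a neighborhood of $x_0$. Such a field is obtained by cutting off an antisymmetric potential. The sum has a hyperbolic zero at $x_0$.

\subsubsection{Case of $\T^2$}
Here $B_0=\nabla^\perp\psi$ with $\psi$ periodic. Smooth Morse functions are dense, and every Morse function on $\T^2$ has a saddle. A saddle of $\psi$ is a hyperbolic zero of $B_0$.

\subsubsection{Case of a guide field on $\T^3$}
Let $B_0$ be smooth, with mean $\beta e_3$ and $B_0\cdot e_3>0$. Its return map $\Pi$ on the torus $\{x_3=0\}$ is isotopic to the identity and preserves the area form $\ud\nu=(B_0\cdot e_3)\,\ud x_1\ud x_2$. The orbit segments up to the first return fill $\T^3$, with volume element $\ud\nu\,\ud\tau$. Hence the natural lift $\tilde\Pi$ satisfies
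\[
\int_{\T^2}(\tilde\Pi-\mathrm{id})\,\ud\nu=\int_{\T^3}(B_0\cdot e_1,B_0\cdot e_2)\,\ud x=0 .
\]
We use the theorem of Conley--Zehnder \cite{CZ}: \emph{an area preserving diffeomorphism of $\T^2$ that is isotopic to the identity, and has a lift with mean displacement zero, has at least three fixed points.} It applies to $\nu$ by Moser's theorem, since conjugation by a diffeomorphism isotopic to the identity preserves the mean displacement. Thus $\Pi$ has a fixed point.

At a fixed point, $\Lambda=\nabla\Pi$ has determinant one, so $\det(I-\Lambda)=2-\tr\Lambda$. Suppose first that this number is nonzero at every fixed point. By the Lefschetz formula its signs add up to $0$. Hence some fixed point has $\tr\Lambda>2$, and it lies on a hyperbolic closed line.

Otherwise there is a closed line with $\tr\Lambda=2$. We work in the coordinates of Section~\ref{subsec:box}. Given a traceless $2\times2$ matrix $A$, write $Ay=\nabla_y^\perp Q(y)$ with $Q$ quadratic. Add to $B_0$ the divergence-free, mean zero field $\delta g(\tau)\nabla_y^\perp(\zeta Q)$. The line remains closed, and its linearized return map becomes $\Lambda e^{\delta A}$. If $\Lambda=I$, take $A=\operatorname{diag}(1,-1)$, which gives trace $2\cosh\delta$. If $\Lambda\ne I$, take the nilpotent matrix $A=(\Lambda-I)^\top$, which gives trace $2+\delta\tr(A^\top A)$. In both cases the line is hyperbolic for small $\delta>0$. \qed

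\section{Generic growth for smooth data}\label{sec:smooth}

In this section $M=\T^2$, and we prove Theorem~\ref{thm:D}.

\subsection{Reduction to an instability statement}
Call a datum in $\cH_0^\infty(\T^2)$ \emph{tame} if both alternatives of Theorem~\ref{thm:D} fail. By Proposition~\ref{prop:lwp}, its solution is global, $\nabla z$ is bounded, and every Sobolev norm of $z(t)$ is $O(e^{\eta t})$ for every $\eta>0$. By the equation, the last property holds for all time derivatives of $z$ as well.

\begin{proposition}\label{prop:smooth}
Let $(u_0,B_0)$ be tame, with $\sup_t\nrm{\nabla z(t)}_{L^\infty}\le L$ and $L\ge1$. Assume that $B_0$ has a zero $\alpha_0$ at which $\nabla B_0$ has eigenvalues $\pm\gamma_0$, where $\gamma_0\ge\gamma>0$. Let $k>66L/\gamma$ be an integer and let $n\ge1$. Then there is no neighborhood of $(u_0,B_0)$ in $\cH_0^\infty(\T^2)$ in which all data have global solutions $\tilde z$ with
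\begin{equation}\label{eq:hyp}
\nrm{\tilde z(t)}_{H^k}\le ne^{Lt}\qquad\text{for all }t\ge0 .
\end{equation}
\end{proposition}

Note that $\gamma\le\gamma_0\le L$, so $k>66$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Data for which $B_0$ has a hyperbolic zero form an open dense set. For positive integers $L$, $1/\gamma$ and $n$, fix an integer $k>66L/\gamma$. Let $\cF_{L,\gamma,n}$ be the set of data that satisfy the hypotheses of Proposition~\ref{prop:smooth} and whose solutions obey \eqref{eq:hyp}. Every tame datum with a hyperbolic zero lies in one of these countably many sets.

Suppose that $\cF_{L,\gamma,n}$ is dense in a nonempty open set $\cU$. By continuous dependence, every solution with data in $\cU$ obeys the bound in \eqref{eq:hyp} on its interval of existence, and is therefore global. This contradicts Proposition~\ref{prop:smooth} at any point of $\cU\cap\cF_{L,\gamma,n}$. Hence each $\cF_{L,\gamma,n}$ is nowhere dense.
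\end{proof}

For the rest of the section we fix a solution as in Proposition~\ref{prop:smooth}.

\subsection{Stretching of a small disc}
A lower bound for $N(T)$ is not enough here. We need two nearby points whose initial positions are at distance of order one. By Proposition~\ref{prop:stretch}(1), the points $X_T^+(\alpha_0)$ and $X_T^-(\alpha_0)$ coincide. We call this point $x_T$.

\begin{lemma}\label{lem:disc}
There are a closed solid ellipse $\Omega$ centered at $\alpha_0$, with $B_0\ne0$ on $\partial\Omega$, and a constant $C_0$ with the following property. Let $Q_T$ be the closed disc with center $x_T$ and radius $C_0e^{-\gamma T/2}$. For all large $T$, at least one of the sets $Y_T^\pm(Q_T)$ meets $\partial\Omega$.
\end{lemma}

\begin{proof}
Take linear coordinates $y$ centered at $\alpha_0$ that diagonalize $\nabla B_0(\alpha_0)$. Along field lines, $\frac{\ud^2}{\ud\tau^2}|y|^2=4\gamma_0^2|y|^2+O(|y|^3)$. We choose $\Omega=\{|y|\le\rho\}$ so small that $B_0\neq0$ on $\partial\Omega$ and
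\begin{equation}\label{eq:convex}
\frac{\ud^2}{\ud\tau^2}|y|^2\ge\gamma^2|y|^2\qquad\text{in }\Omega .
\end{equation}

Suppose that neither $\Sigma=Y_T^+(Q_T)$ nor $\Phi_{2T}(\Sigma)=Y^-_T(Q_T)$ meets $\partial\Omega$. Both sets are connected and contain $\alpha_0$, so they lie in the interior of $\Omega$. Let $\Sigma_0$ be the set of points of $\Sigma$ whose orbit stays in $\Omega$ for $0\le\tau\le2T$. It is closed and contains $\alpha_0$. On such an orbit segment $|y|^2$ is convex, so the whole segment lies in the interior of $\Omega$. Hence $\Sigma_0$ is also open in $\Sigma$, and $\Sigma_0=\Sigma$.

By \eqref{eq:convex} and the maximum principle, $|y|^2\le\rho^2/\cosh(\gamma T)$ on $\Phi_T(\Sigma)$. So the area of $\Phi_T(\Sigma)$ is at most $Ce^{-\gamma T}$, with $C$ independent of $C_0$ and $T$. But this area equals that of $Q_T$, which is $\pi C_0^2e^{-\gamma T}$. For large $C_0$ this is impossible.
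\end{proof}

\subsection{Wave packets on long time intervals}

\subsubsection{Scalar form of the linearized operator}
Let $\cA^j$ be the class of families $A(t)$, $t\ge0$, of scalar pseudodifferential operators on $\T^2$ with the following property: the symbol belongs to $S^j_{1,0}$, it is smooth in $t$, and each seminorm of each of its time derivatives is $O(e^{\eta t})$ for every $\eta>0$. By tameness, $B\cdot\nabla$ and $z^\pm\cdot\nabla$ belong to $\cA^1$. We use three standard facts from the symbolic calculus \cite{Tay}:
\begin{itemize}
\item $\cA^j\cA^l\subset\cA^{j+l}$;
\item commutation with $B\cdot\nabla$ or with $D^-$ preserves $\cA^j$;
\item elements of $\cA^0$ are bounded on each $H^q$ and on each $L^p$, $1<p<\infty$, with norm $O(e^{\eta t})$ for every $\eta>0$.
\end{itemize}

Let $R=(R_1,R_2)=\nabla^\perp|\nabla|^{-1}$, defined to be zero on constants. Then $R^*R=I$ on mean zero functions, and $RR^*=\PP$ on mean zero vector fields. If $W^\pm=Rf^\pm$, it follows that $(\cL W)^\pm=Re^\pm[f]$, where
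\[
e^\pm[f]=D^\mp f^\pm+K^\pm f^\pm+G^\pm f^\mp,\qquad
K^\pm=\sum_{j=1}^2R_j^*[z^\mp\cdot\nabla,R_j],\qquad
G^\pm g=R^*\big((Rg)\cdot\nabla z^\pm\big).
\]
Clearly $G^\pm\in\cA^0$. The dimension enters through the fact that
\begin{equation}\label{eq:gain}
K^\pm\in\cA^{-1}.
\end{equation}
To see this, write the symbol of $R$, for $|\xi|\ge1$, as $i\omega(\xi)$ with $\omega=\xi^\perp/|\xi|$. The symbol of order zero of $K^\pm$ is
\[
-\sum_{j,l}\omega_j\,\partial_{\xi_l}\omega_j\;(\partial_lz^\mp\cdot\xi),
\]
and it vanishes because $|\omega|=1$.

\subsubsection{Functions oscillating along the magnetic field}
Fix an integer $q\ge1$, and put $\mathcal D^{a,b}=(B\cdot\nabla-i\lambda)^a(D^-)^b$. The factors commute by \eqref{eq:commute}. Let $\cS$ be the space of families $g=g_\lambda$, $\lambda\ge1$, of smooth functions on $[0,\infty)\times\T^2$ such that
\[
\nrm{(\mathcal D^{a,b}g)(t)}_{L^p}\lesssim e^{\eta t},\qquad\nrm{(\mathcal D^{a,b}g)(0)}_{H^q}\lesssim\lambda^q
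\]
for all integers $a,b\ge0$, all $2\le p<\infty$ and all $\eta>0$. The constants may depend on $a,b,p,\eta$, but not on $t$ or $\lambda$.

\begin{lemma}\label{lem:class}
The space $\cS$ has the following properties.
\begin{enumerate}
\item It is preserved by $B\cdot\nabla-i\lambda$, by $D^-$, by $D^+-2i\lambda$, and by $\cA^0$.
\item Elements of $\cA^{-1}$ map $\cS$ into $\lambda^{-1}\cS$.
\item If $h\in\cS$, $D^-g=h$ and $g(0)=0$, then $g\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two operators in (1) preserve $\cS$ by definition, and $D^+-2i\lambda=D^-+2(B\cdot\nabla-i\lambda)$. If $A\in\cA^0$, then $\mathcal D^{a,b}A$ is a finite sum of terms $A'\mathcal D^{a',b'}$. Here $A'$ is an iterated commutator of $A$ with $B\cdot\nabla$ and $D^-$, so it lies in $\cA^0$ and is independent of $\lambda$. This proves (1).

For $K\in\cA^{-1}$ we have $i\lambda Kg=K(B\cdot\nabla)g-K(B\cdot\nabla-i\lambda)g$, and $K(B\cdot\nabla)\in\cA^0$. So (2) follows from (1).

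In (3), $\mathcal D^{a,b}g=\mathcal D^{a,b-1}h$ for $b\ge1$. The function $\mathcal D^{a,0}g$ vanishes at $t=0$ and solves $D^-\mathcal D^{a,0}g=\mathcal D^{a,0}h$. Since the flow of $z^-$ preserves area, its $L^p$ norm at time $t$ is at most $\int_0^t\nrm{\mathcal D^{a,0}h}_{L^p}\,\ud t'$.
\end{proof}

\begin{proposition}[Long time wave packets]\label{prop:long}
Let $\zeta$ be a smooth cutoff, and let $\vartheta$ be real and smooth with $B_0\cdot\nabla\vartheta=1$ near $\supp\zeta$. Set
\[
f_0(t)=(\zeta e^{i\lambda\vartheta})\circ Y_t^- .
\]
Then $f_0\in\cS$. For each integer $j\ge0$ there are $f^+\in f_0+\lambda^{-1}\cS$ and $f^-\in\lambda^{-1}\cS$ such that
\[
e^+[f]\in\lambda^{-j-1}\cS,\qquad e^-[f]\in\lambda^{-j}\cS .
\]
\end{proposition}

\begin{proof}
We have $D^-f_0=0$. By \eqref{eq:commute}, $\mathcal D^{a,0}f_0=\big(e^{i\lambda\vartheta}(B_0\cdot\nabla)^a\zeta\big)\circ Y^-_t$. Hence $f_0\in\cS$. For $j=0$ we take $f=(f_0,0)$, and use \eqref{eq:gain} and Lemma~\ref{lem:class}.

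Suppose that $f$ has the required properties for some $j$. Define $g=(g^+,g^-)$ by
\[
g^-=-\frac{e^-[f]}{2i\lambda},\qquad D^-g^+=-e^+[f]-G^+g^-,\qquad g^+(0)=0 .
\]
By Lemma~\ref{lem:class}, $g^\pm\in\lambda^{-j-1}\cS$, and
\begin{align*}
e^+[f+g]&=K^+g^+\in\lambda^{-j-2}\cS,\\
e^-[f+g]&=(D^+-2i\lambda)g^-+K^-g^-+G^-g^+\in\lambda^{-j-1}\cS .
\end{align*}
This completes the induction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:smooth}}
Suppose that the proposition fails. Then there is an integer $q\ge1$ such that \eqref{eq:hyp} holds for all data in $\cH_0^\infty(\T^2)$ that are sufficiently close to $(u_0,B_0)$ in $H^q$. We use this $q$ in the definition of $\cS$.

\subsubsection{Choice of initial data}
We apply Lemma~\ref{lem:disc}, replacing $B$ by $-B$ if necessary. It gives a sequence of times $T\to\infty$ and points $x_T'\in Q_T$ such that $\alpha_T=Y_T^-(x_T')$ lies on $\partial\Omega$ and converges to a point $\alpha_*$. Limits below are taken along this sequence, and implicit constants are independent of $T$.

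Since $B_0(\alpha_*)\ne0$, we can choose $\vartheta$ and a real $\zeta$ as in Proposition~\ref{prop:long}, with $\zeta=1$ near $\alpha_*$ and $\zeta(\alpha_0)=0$. Let $f$ be given by that proposition with $j=5q$, and set
\[
\lambda=e^{LT/q},\qquad\eps=e^{-10LT}.
\]
We multiply $f$ and $f_0$ by the constant $e^{-i\lambda\vartheta(\alpha_T)}$, which affects none of the estimates. For large $T$, the function $F=\Re f_0(T)$ then satisfies
\begin{equation}\label{eq:F}
F(x_T')=1,\qquad F(x_T)=0,\qquad\nrm{\nabla F}_{L^\infty}\lesssim\lambda e^{LT}\le e^{2LT}.
\end{equation}
Here we used $\nrm{\nabla Y_T^-}_{L^\infty}\le e^{LT}$.

The fields $V^\pm=R\Re f^\pm$ are real, smooth, divergence-free and of mean zero. They satisfy
\[
\nrm{V(0)}_{L^2}\lesssim1,\qquad\nrm{\eps V(0)}_{H^q}\lesssim e^{-9LT},\qquad\nrm{\cL V(t)}_{L^2}\lesssim e^{-5LT}e^{Lt}.
\]
Hence, for large $T$, the solution $\tilde z$ with data $z(0)+\eps V(0)$ is global and obeys \eqref{eq:hyp}.

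\subsubsection{Comparison in $L^2$}
Let $v=\tilde z-z$. Lemma~\ref{lem:energy} gives $\nrm{v(t)}_{L^2}\lesssim\eps e^{Lt}$, and \eqref{eq:hyp} gives $\nrm{v(t)}_{H^k}\lesssim e^{Lt}$. Therefore
\[
\nrm{\nabla v(t)}_{L^\infty}\lesssim\nrm{v(t)}_{H^3}\le\nrm{v(t)}_{L^2}^{1/2}\nrm{v(t)}_{H^6}^{1/2}\lesssim\eps^{1/2}e^{Lt}.
\]
We have $(\cL v)^\pm=-\PP(v^\mp\cdot\nabla v^\pm)$. So $r=v-\eps V$ vanishes at $t=0$ and satisfies
\[
\nrm{\cL r(t)}_{L^2}\lesssim\eps^{3/2}e^{2Lt}+\eps e^{-5LT}e^{Lt}\lesssim\eps e^{-5LT}e^{2Lt}.
\]
Lemma~\ref{lem:energy} with $a=Z=z$ now yields
\begin{equation}\label{eq:r}
\nrm{r(T)}_{L^2}\lesssim\eps e^{-3LT}.
\end{equation}

\subsubsection{Conclusion}
Let $h=\eps^{-1}R^*v^+(T)+\int\Re f^+(T)\,\ud x$. Then
\[
h=F+E_1+E_2,\qquad E_1=\eps^{-1}R^*r^+(T),\qquad E_2=\Re(f^+-f_0)(T).
\]
By \eqref{eq:r}, and by the definition of $\cS$ with $\eta=L/(2q)$,
\[
\nrm{E_1}_{L^2}\lesssim e^{-3LT},\qquad\nrm{E_2}_{L^p}\lesssim_p e^{-LT/(2q)}\qquad(2\le p<\infty).
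\]
In particular $\nrm{h}_{L^2}\lesssim1$. We also have $\nrm{h}_{H^k}\lesssim\eps^{-1}e^{LT}=e^{11LT}$. By interpolation and the choice of $k$,
\begin{equation}\label{eq:h}
\nrm{\nabla h}_{L^\infty}\lesssim\nrm{h}_{H^3}\lesssim e^{33LT/k}=o(e^{\gamma T/2}).
\end{equation}

By \eqref{eq:F} and \eqref{eq:h}, the Lipschitz constant of $h-F=E_1+E_2$ is $O(e^{2LT})$. Compare the value of this function at any point with its average over the disc of radius $\varrho=e^{-5LT/2}$ around that point. With $p=20q$, we obtain
\[
\nrm{h-F}_{L^\infty}\lesssim\varrho e^{2LT}+\varrho^{-1}\nrm{E_1}_{L^2}+\varrho^{-2/p}\nrm{E_2}_{L^p}\lesssim e^{-LT/2}+e^{-LT/(4q)}\longrightarrow0 .
\]
Together with \eqref{eq:F}, this shows that $h(x_T')-h(x_T)\to1$. On the other hand $|x_T'-x_T|\le C_0e^{-\gamma T/2}$, so \eqref{eq:h} shows that $h(x_T')-h(x_T)\to0$. This contradiction proves Proposition~\ref{prop:smooth}, and with it Theorem~\ref{thm:D}. \qed

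\begin{thebibliography}{99}

\bibitem{AS} T.~Alazard and A.~R.~Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079.

\bibitem{BSS} C.~Bardos, C.~Sulem and P.-L.~Sulem, \emph{Longtime dynamics of a conductive fluid in the presence of a strong magnetic field}, Trans. Amer. Math. Soc. \textbf{305} (1988).

\bibitem{CKS} R.~E.~Caflisch, I.~Klapper and G.~Steele, \emph{Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD}, Comm. Math. Phys. \textbf{184} (1997).

\bibitem{CL} Y.~Cai and Z.~Lei, \emph{Global well-posedness of the incompressible magnetohydrodynamics}, Arch. Ration. Mech. Anal. \textbf{228} (2018).

\bibitem{CZ} C.~C.~Conley and E.~Zehnder, \emph{The Birkhoff--Lewis fixed point theorem and a conjecture of V.~I.~Arnold}, Invent. Math. \textbf{73} (1983).

\bibitem{CM} D.~C\'ordoba and C.~Marliani, \emph{On the behavior of hyperbolic neutral points in two-dimensional ideal magnetohydrodynamics}, Proc. Natl. Acad. Sci. USA \textbf{96} (1999).

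\bibitem{DEJ} T.~D.~Drivas, T.~M.~Elgindi and I.-J.~Jeong, \emph{Twisting in Hamiltonian flows and perfect fluids}, Invent. Math. \textbf{238} (2024).

\bibitem{Blow} \emph{Finite-time blowup for 3D ideal magnetohydrodynamics system}, preprint, arXiv:2612.33520.

\bibitem{FV} S.~Friedlander and M.~M.~Vishik, \emph{On stability and instability criteria for magnetohydrodynamics}, Chaos \textbf{5} (1995).

\bibitem{FPSM} U.~Frisch, A.~Pouquet, P.-L.~Sulem and M.~Meneguzzi, \emph{The dynamics of two-dimensional ideal MHD}, J. M\'ec. Th\'eor. Appl., special issue (1983).

\bibitem{Gr} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000).

\bibitem{Ha} Z.~Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. \textbf{211} (2014).

\bibitem{HXY} L.-B.~He, L.~Xu and P.~Yu, \emph{On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves}, Ann. PDE \textbf{4} (2018).

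\bibitem{HP} J.~Heyvaerts and E.~R.~Priest, \emph{Coronal heating by phase-mixed shear Alfv\'en waves}, Astron. Astrophys. \textbf{117} (1983).

\bibitem{Ir} P.~S.~Iroshnikov, \emph{Turbulence of a conducting fluid in a strong magnetic field}, Soviet Astron. \textbf{7} (1964).

\bibitem{JO} I.-J.~Jeong and S.-J.~Oh, \emph{On illposedness of the Hall and electron magnetohydrodynamic equations without resistivity on the whole space}, arXiv preprint (2024).

\bibitem{KS} A.~Kiselev and V.~\v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. \textbf{180} (2014).

\bibitem{Ko} H.~Koch, \emph{Transport and instability for perfect fluids}, Math. Ann. \textbf{323} (2002).

\bibitem{Kr} R.~H.~Kraichnan, \emph{Inertial-range spectrum of hydromagnetic turbulence}, Phys. Fluids \textbf{8} (1965).

\bibitem{Mc} D.~McDuff, \emph{Applications of convex integration to symplectic and contact geometry}, Ann. Inst. Fourier \textbf{37} (1987).

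\bibitem{MSY} A.~Morgulis, A.~Shnirelman and V.~Yudovich, \emph{Loss of smoothness and inherent instability of 2D inviscid fluid flows}, Comm. Partial Differential Equations \textbf{33} (2008).

\bibitem{Ne} W.~A.~Newcomb, \emph{Lagrangian and Hamiltonian methods in magnetohydrodynamics}, Nucl. Fusion Suppl., Part 2 (1962).

\bibitem{Po} L.~Polterovich, \emph{Growth of maps, distortion in groups and symplectic geometry}, Invent. Math. \textbf{150} (2002).

\bibitem{RZ} S.~Ren and W.~Zhao, \emph{Linear damping of Alfv\'en waves by phase mixing}, SIAM J. Math. Anal. \textbf{49} (2017).

\bibitem{Sc} P.~G.~Schmidt, \emph{On a magnetohydrodynamic problem of Euler type}, J. Differential Equations \textbf{74} (1988).

\bibitem{Se} P.~Secchi, \emph{On the equations of ideal incompressible magneto-hydrodynamics}, Rend. Sem. Mat. Univ. Padova \textbf{90} (1993).

\bibitem{Ta} C.~H.~Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. \textbf{11} (2007).

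\bibitem{Tay} M.~E.~Taylor, \emph{Pseudodifferential operators}, Princeton University Press, 1981.

\bibitem{WZ} D.~Wei and Z.~Zhang, \emph{Global well-posedness of the MHD equations in a homogeneous magnetic field}, Anal. PDE \textbf{10} (2017).

\bibitem{ZZZ} C.~Zhai, Z.~Zhang and W.~Zhao, \emph{Long-time behavior of Alfv\'en waves in a flowing plasma: generation of the magnetic island}, Arch. Ration. Mech. Anal. \textbf{242} (2021).

\end{thebibliography}

\end{document}
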